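\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}

\title[Fourier decay for the Gauss map via Parseval's identity]
{Fourier decay of Gibbs measures for the Gauss map via Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

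\begin{document}

\begin{abstract}
Jordan and Sahlsten proved that a Gibbs measure for the Gauss map has
polynomial Fourier decay if its dimension exceeds $1/2$ and its first digit
has a polynomial tail. We give a short proof of the whole theorem, for finite
and infinite alphabets and all locally H\"older potentials. The only Fourier
analysis in it is Parseval's identity, and the only arithmetic is that a word
of given length is determined by its last two continuants. No oscillatory
integral estimate, sum-product theorem, flattening theorem or spectral gap for
twisted transfer operators is used.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Rajchman measures and continued fractions}

A Borel probability measure $\mu$ on $[0,1]$ is a \emph{Rajchman measure} if its
Fourier transform
$$\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x),\qquad \xi\in\R,$$
vanishes at infinity. It has \emph{polynomial Fourier decay} if
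$\widehat\mu(\xi)=O(|\xi|^{-\eta})$ as $|\xi|\to\infty$ for some $\eta>0$. By
the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}, polynomial decay
forces $\mu$ almost every number to be normal in every base.

Continued fractions supply many singular examples. For $\cA\subset\N$ let
$B(\cA)$ be the set of irrationals $x\in[0,1]$ whose continued fraction digits
$a_1(x),a_2(x),\dots$ all lie in $\cA$. Kaufman \cite{Kaufman80} constructed
measures with polynomial Fourier decay on $B(\{1,\dots,N\})$ for $N\ge3$, and
Queff\'elec and Ramar\'e \cite{QR} reached $N=2$.

\subsection{Fourier transforms of Gibbs measures}

The Gauss map $T(x)=1/x\bmod 1$ shifts the digits and so preserves $B(\cA)$.
Jordan and Sahlsten showed that its natural invariant measures already have the
property that Kaufman sought. As in their paper, a Gibbs measure always has a
locally H\"older potential; the definitions are in Section~\ref{sec:gibbs}.

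\begin{theorem}[Jordan--Sahlsten {\cite[Theorem 1.3]{JS}}]\label{thm:main}
Let $\cA\subset\N$ be finite or infinite, and let $\mu$ be a Gibbs measure for
the Gauss map on $B(\cA)$ with Hausdorff dimension $\dim\mu>1/2$. Suppose that
for some $\delta>0$
\begin{equation}\label{eq:tail}
\mu(\{x:a_1(x)\ge n\})=O(n^{-\delta}).
\end{equation}
Then there is $\eta>0$ such that $\widehat\mu(\xi)=O(|\xi|^{-\eta})$ as
$|\xi|\to\infty$.
\end{theorem}

The two parts of the theorem in \cite{JS} are the case $\cA=\N$ and the case of
finite $\cA$, where \eqref{eq:tail} is automatic. Our purpose is to give a
simpler proof. It also yields the following two corollaries from \cite{JS}. The
second answers a question of Salem \cite{Salem}, as was noticed by Persson
\cite{Persson}.

\begin{corollary}\label{cor:hausdorff}
If $\cA$ is finite and $s=\dim B(\cA)>1/2$, then the normalised $s$-dimensional
Hausdorff measure on $B(\cA)$ has polynomial Fourier decay.
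\end{corollary}

\begin{corollary}\label{cor:salem}
The Stieltjes measure of Minkowski's question mark function has polynomial
Fourier decay.
\end{corollary}

The proof in \cite{JS} develops the method of \cite{Kaufman80,QR}. It passes from
$\mu$ to Lebesgue measure, bounds an oscillatory integral for every pair of
inverse branches of $T^n$, and sums these bounds by studying the distribution of
the reversed words at all intermediate scales. Two recent papers shorten this
method in special situations. Alkauskas \cite{Alkauskas} treats the question mark
measure, using van der Corput's lemma and a lattice count of pairs of
continuants. He relies on the weights being Bernoulli and on a global H\"older
bound with exponent $2/3$. Lequen and Sahlsten \cite{LS} treat
Patterson--Sullivan measures of dimension greater than $1/2$, which are Ahlfors
regular and have smooth weights. They use oscillatory integrals and
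non-concentration for the transposed group. Both papers obtain explicit
exponents, but neither covers Theorem~\ref{thm:main}. In a different line of work
the restriction on the dimension has been removed for many nonlinear systems,
including continued fractions, by deeper tools: sum-product estimates
\cite{BD,SS18,SS20,LPS}, Dolgopyat's method \cite{ARW,SS20} and $L^2$-flattening
\cite{BKS}.

Our proof has three steps. We linearise the inverse branches, which bounds
$|\widehat\mu(\xi)|$ by an average of Fourier coefficients of small pieces of
$\mu$. Parseval's identity shows that few of these coefficients are large.
Finally, a branch is determined by its derivatives at \emph{two} separated
points, even after rounding, and so few branches can meet large coefficients at
both points. This replaces all the oscillatory integrals and all the information
on the distribution of reversed words. The weights are never differentiated, so
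general potentials need no extra work.

Several ingredients are borrowed. The scheme of linearising and then avoiding a
sparse set of frequencies goes back to Kaufman \cite{Kaufman84}. It was developed
for images of self-similar measures in \cite{MS,BY} and made systematic in
\cite{BKS}, and linearisation along blocks of digits is also central to
\cite{BD}. The selection of regular words by large deviations comes from
\cite{JS}. That two continuants determine a word is classical, and is used in
\cite{JS,Alkauskas}. Squaring a sum to expose two transverse directions is a
familiar device, as in C\'ordoba's work \cite{Cordoba}. What appears to be new is
the two-point count of Section~\ref{subsec:end}, which makes Parseval's identity
sufficient for every dimension above $1/2$.

Sections~\ref{sec:gauss} and~\ref{sec:gibbs} contain the background and the
two-point lemma. Section~\ref{sec:ld} proves the large deviation bound, and
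Section~\ref{sec:smooth} replaces pieces of $\mu$ by densities. The theorem and
its corollaries are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:prospects} discusses the limits of the method. We write
$U\ll V$ or $U=O(V)$ when $|U|\le CV$, where $C$ depends only on $\mu$ and on the
number $\eps$ fixed in \eqref{eq:eps}.

\section{Continuants and the Gauss map}\label{sec:gauss}

For $i\in\N$ let $T_i(y)=1/(i+y)$. For a word $\ba=(a_1,\dots,a_n)\in\N^n$ let
$$T_\ba=T_{a_1}\circ\dots\circ T_{a_n},\qquad I_\ba=T_\ba([0,1]).$$
An irrational lies in the \emph{cylinder} $I_\ba$ exactly when its digits begin
with $\ba$, so the cylinders of one generation have disjoint interiors. The
\emph{continuants} are the integers $q_0=1$, $q_1=a_1$ and
$q_j=a_jq_{j-1}+q_{j-2}$. Write $q_\ba=q_n$ and $r_\ba=q_{n-1}$, so that
$1\le r_\ba\le q_\ba$. The following formulae are classical \cite{Khinchin}:
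\begin{equation}\label{eq:cf}
T_\ba'(y)=\frac{(-1)^n}{(q_\ba+r_\ba y)^2},\qquad
|I_\ba|=\frac1{q_\ba(q_\ba+r_\ba)},\qquad
\frac{r_\ba}{q_\ba}=[a_n,\dots,a_1].
\end{equation}
The first two show that on $[0,1]$
\begin{equation}\label{eq:dist}
\tfrac12|I_\ba|\le|T_\ba'|\le2|I_\ba|,\qquad |T_\ba''|\le4|I_\ba|,
\end{equation}
and hence that a concatenation $\ba\bb$ satisfies
\begin{equation}\label{eq:length}
\tfrac12|I_\ba||I_\bb|\le|I_{\ba\bb}|\le2|I_\ba||I_\bb|.
\end{equation}

All the nonlinearity that we need is in the next lemma.

\begin{lemma}[Two points determine a branch]\label{lem:two}
Let $\ba,\tilde\ba\in\N^n$ be distinct words with
$|I_\ba|,|I_{\tilde\ba}|\ge\ell>0$. Then for all $x,y\in[0,1]$
$$\max_{z\in\{x,y\}}|T_\ba'(z)-T_{\tilde\ba}'(z)|\ge\tfrac18\ell^{3/2}|x-y|.$$
\end{lemma}

\begin{proof}
A rational number has at most one continued fraction expansion of length $n$. By
the last formula in \eqref{eq:cf}, the affine function
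$$\Delta(z)=(q_\ba+r_\ba z)-(q_{\tilde\ba}+r_{\tilde\ba}z)$$
is therefore not identically zero. Its coefficients are integers, so either
$|\Delta|$ is a constant at least $1$, or $|\Delta(x)-\Delta(y)|\ge|x-y|$. In
both cases $|\Delta(z)|\ge|x-y|/2$ for some $z\in\{x,y\}$. By \eqref{eq:cf}, the
two bracketed numbers lie in $(0,2\ell^{-1/2}]$. On this interval the derivative
of $t\mapsto t^{-2}$ has modulus at least $\ell^{3/2}/4$, and the mean value
theorem gives the claim.
\end{proof}

\section{Transfer operators and Gibbs measures}\label{sec:gibbs}

From now on all words have digits in $\cA$, and $X=B(\cA)$. Write
$S_n\varphi=\sum_{j<n}\varphi\circ T^j$.

\begin{definition}[Gibbs measures]
A function $\varphi:X\to\R$ is \emph{locally H\"older} if there are $C>0$ and
$0<\theta<1$ such that $|\varphi(x)-\varphi(y)|\le C\theta^m$ whenever $x$ and
$y$ share their first $m\ge1$ digits. A $T$ invariant probability measure $\mu$
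on $X$ is a \emph{Gibbs measure} if there are such a function $\varphi$ and
constants $P\in\R$, $C\ge1$ with
$$C^{-1}\le\frac{\mu(I_\ba)}{\exp(S_n\varphi(x)-nP)}\le C
\qquad\text{for all } n\ge1,\ \ba\in\cA^n,\ x\in I_\ba\cap X.$$
\end{definition}

From thermodynamic formalism we quote only the following standard form of the
Ruelle--Perron--Frobenius theorem; see \cite[Chapter 2]{MU} and \cite{Sarig}.

\begin{proposition}\label{prop:rpf}
A Gibbs measure $\mu$ is ergodic, and there is a locally H\"older function
$\varphi_0$ such that every bounded Borel function $g$ satisfies
$$\int g\,d\mu=\int\sum_{i\in\cA}e^{\varphi_0(T_iy)}g(T_iy)\,d\mu(y).$$
\end{proposition}

For $\ba\in\cA^n$ put $w_\ba=\exp(S_n\varphi_0\circ T_\ba)$. Iterating the
identity gives
\begin{equation}\label{eq:transfer}
\int_{I_\ba}g\,d\mu=\int g(T_\ba y)\,w_\ba(y)\,d\mu(y).
\end{equation}
Let $\theta$ be the H\"older parameter of $\varphi_0$. If $y,y'\in X$ share
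their first $m\ge0$ digits, then summing a geometric series gives
$|\log w_\ba(y)-\log w_\ba(y')|\ll\theta^m$. Since
$\int w_\ba\,d\mu=\mu(I_\ba)$, it follows that
\begin{equation}\label{eq:weights}
w_\ba(y)\ll\mu(I_\ba),\qquad |w_\ba(y)-w_\ba(y')|\ll\theta^m\mu(I_\ba).
\end{equation}
In particular, as $\mu(I_{\ba\bb})=\int_{I_\bb}w_\ba\,d\mu$, there is $C_0\ge1$
such that
\begin{equation}\label{eq:qb}
\mu(I_{\ba\bb})\le C_0\,\mu(I_\ba)\mu(I_\bb).
\end{equation}

Now let $\mu$ be as in Theorem~\ref{thm:main}. By \eqref{eq:tail} we have
$\int\log a_1\,d\mu<\infty$. Hence the Lyapunov exponent
$\lambda=\int\log|T'|\,d\mu>0$ is finite. So is the entropy of the partition by
the first digit, which is at most $\sum_i\mu(I_i)\log(2i^2)$. Let $h$ be the
entropy of $\mu$, and let $\ba_n(x)$ be the word of the first $n$ digits of $x$.
Birkhoff's theorem, with \eqref{eq:dist}, and the Shannon--McMillan--Breiman
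theorem give
\begin{equation}\label{eq:limits}
-\tfrac1n\log|I_{\ba_n(x)}|\to\lambda,\qquad
-\tfrac1n\log\mu(I_{\ba_n(x)})\to h\qquad\text{for $\mu$ almost every $x$.}
\end{equation}
The lower local dimension of $\mu$ is thus at most $h/\lambda$ almost
everywhere, so that
$$s:=h/\lambda\ge\dim\mu>1/2.$$
We fix once and for all a number $\eps$ with
\begin{equation}\label{eq:eps}
0<\eps<1/10,\qquad 27\eps\le4s-2.
\end{equation}

\section{Large deviations for cylinders}\label{sec:ld}

\begin{definition}[Regular words]
Let $\cR_n$ be the set of words $\ba\in\cA^n$ such that
$$e^{-(1+\eps)\lambda n}\le|I_\ba|\le e^{-(1-\eps)\lambda n}
\quad\text{and}\quad\mu(I_\ba)\le e^{-(s-\eps)\lambda n}.$$
\end{definition}

A Chernoff bound for one subadditive function shows that irregular words are
exponentially rare.

\begin{proposition}\label{prop:ld}
There is $\beta>0$ such that
$\sum_{\ba\in\cA^n\setminus\cR_n}\mu(I_\ba)\ll e^{-\beta n}$.
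\end{proposition}

\begin{proof}
For $\ba\in\cA^n$ and $t\ge0$ define
$$D(\ba)=\bigl|\log|I_\ba|+\lambda n\bigr|+\bigl(\log\mu(I_\ba)+hn\bigr)^+
+\log(2C_0),\qquad Z_n(t)=C_0\sum_{\ba\in\cA^n}\mu(I_\ba)e^{tD(\ba)}.$$
By \eqref{eq:length} and \eqref{eq:qb} we have $D(\ba\bb)\le D(\ba)+D(\bb)$ and
$Z_{n+m}(t)\le Z_n(t)Z_m(t)$. A single digit $i$ has $D(i)\le2\log i+O(1)$, so
\eqref{eq:tail} gives $Z_1(\tau)<\infty$ for $\tau=\delta/4$.

Choose $p>0$ with $e^{p\eps\lambda}=4C_0$. The functions
$G_n(x)=\exp(pD(\ba_n(x))/n)$ tend to $1$ almost everywhere by
\eqref{eq:limits}. They are bounded in $L^2(\mu)$ for $n\ge2p/\tau$, since by
Jensen's inequality
$$\int G_n^2\,d\mu\le Z_n(\tau)^{2p/(\tau n)}\le Z_1(\tau)^{2p/\tau}.$$
Hence $Z_n(p/n)=C_0\int G_n\,d\mu\to C_0$. Fix $m\ge2p/\tau$ with
$Z_m(p/m)\le2C_0$ and put $t=p/m\le\tau$. Then for all $n$
$$Z_n(t)\le Z_m(t)^{\lfloor n/m\rfloor}Z_1(\tau)^m\ll(2C_0)^{n/m}.$$
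An irregular word of length $n$ has $D(\ba)>\eps\lambda n$. The total mass of
these words is therefore at most $e^{-t\eps\lambda n}Z_n(t)\ll2^{-n/m}$.
\end{proof}

\begin{corollary}\label{cor:frostman}
There is $\kappa>0$ such that $\mu(J)\ll|J|^\kappa$ for every interval $J$.
\end{corollary}

\begin{proof}
We may assume that $|J|$ is small and positive. Let $j$ be the largest integer
with $|J|<e^{-(1+\eps)\lambda j}$. The cylinders of words in $\cR_j$ are longer
than $J$, so $J$ meets at most two of them. Thus
$\mu(J)\ll e^{-(s-\eps)\lambda j}+e^{-\beta j}$.
\end{proof}

\section{Smoothing of the Gibbs measure}\label{sec:smooth}

Write $Q=e^{\lambda n}$. For $\bb\in\cR_n$ we spread the conditional measure on
$I_\bb$ uniformly over its regular subcylinders, obtaining the density
$$f_\bb=\sum_{\bc\in\cR_n}\frac{\mu(I_{\bb\bc})}{\mu(I_\bb)\,|I_{\bb\bc}|}\,
\mathbf 1_{I_{\bb\bc}}.$$
It is non-negative, vanishes outside $I_\bb$, and has $\int f_\bb(y)\,dy\le1$.

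\begin{lemma}\label{lem:smooth}
Let $\bb\in\cR_n$. Then
\begin{enumerate}
\item $\int f_\bb(y)^2\,dy\ll Q^{2-s+3\eps}$;
\item every $C^1$ function $g:[0,1]\to\C$ with $|g|\le1$ satisfies
$$\frac1{\mu(I_\bb)}\int_{I_\bb}g\,d\mu=\int g(y)f_\bb(y)\,dy
+O\bigl(Q^{-2+2\eps}\|g'\|_\infty+e^{-\beta n}\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bc\in\cR_n$, the bounds \eqref{eq:length} and \eqref{eq:qb} give
$$\tfrac12Q^{-2-2\eps}\le|I_{\bb\bc}|\le2Q^{-2+2\eps},\qquad
\mu(I_{\bb\bc})/\mu(I_\bb)\le C_0Q^{-s+\eps}.$$
So $f_\bb\ll Q^{2-s+3\eps}$, which proves (1). The measures $\mu/\mu(I_\bb)$ and
$f_\bb\,dy$ give the same mass to each such $I_{\bb\bc}$, and on it $g$ varies by
at most $2Q^{-2+2\eps}\|g'\|_\infty$. The rest of $I_\bb$ has zero mass for
$f_\bb\,dy$. It has mass $O(e^{-\beta n})$ for $\mu/\mu(I_\bb)$, by
\eqref{eq:qb} and Proposition~\ref{prop:ld}. This proves (2).
\end{proof}

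\section{Proof of the main theorem}\label{sec:proof}

\subsection{Overview}

Here is the count behind the proof, with factors $Q^{O(\eps)}$ ignored. Take
$\xi\approx Q^4$ and split the digits into a word $\ba$ of length $2n$, a word
$\bb$ of length $n$, and the rest.
\begin{enumerate}
\item On $I_\bb$ the phase $\xi T_\ba$ is nearly linear and the weight $w_\ba$
is nearly constant. So $I_{\ba\bb}$ contributes one Fourier coefficient of
$f_\bb$, whose index is a rounded derivative of the phase.
\item By Parseval's identity, $f_\bb$ has at most about $Q^{1-s}$ large
coefficients.
\item For two separated cylinders $I_\bb$ and $I_{\bb'}$, the two indices
determine $\ba$. So at most about $Q^{2-2s}$ words $\ba$ meet large coefficients
on both. Each has mass about $Q^{-2s}$, and $Q^{2-4s}$ is small when $s>1/2$.
\end{enumerate}

\subsection{Choice of parameters}

As $|\widehat\mu(-\xi)|=|\widehat\mu(\xi)|$, we may assume that $\xi$ is large
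and positive. Let $n$ be the largest integer for which $Q=e^{\lambda n}$
satisfies $Q^{4-5\eps}\le\xi$. Then
\begin{equation}\label{eq:xi}
Q^{4-5\eps}\le\xi\ll Q^{4-5\eps}.
\end{equation}
Fix $\gamma>0$, independent of $\xi$, so small that $Q^{-\eps}$,
$Q^{-\kappa\eps}$, $\theta^n$ and $e^{-\beta n}$ are all at most $Q^{-\gamma}$.

Sums over $\ba$ will run over $\cR_{2n}$, and sums over $\bb$ and $\bb'$ over
$\cR_n$. These words satisfy
\begin{equation}\label{eq:sizes}
Q^{-2-2\eps}\le|I_\ba|\le Q^{-2+2\eps},\qquad
\mu(I_\ba)\le Q^{-2s+2\eps},\qquad |I_\bb|\le Q^{-1+\eps}.
\end{equation}
Choose a point $x_\bb\in I_\bb\cap X$ for each $\bb$, and define
$$K=Q^{1-9\eps},\qquad
k(\ba,\bb)=\Bigl\lfloor\frac{\xi\,T_\ba'(x_\bb)}{K}\Bigr\rfloor,\qquad
F_\bb(k)=\Bigl|\int e^{-2\pi iKky}f_\bb(y)\,dy\Bigr|\quad(k\in\Z).$$
Note that $0\le F_\bb\le1$.

\subsection{Linearising the branches}

\begin{lemma}\label{lem:linear}
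We have $|\widehat\mu(\xi)|\ll S+Q^{-\gamma}$, where
$$S=\sum_{\ba,\bb}\mu(I_\ba)\mu(I_\bb)\,F_\bb(k(\ba,\bb)).$$
\end{lemma}

\begin{proof}
By \eqref{eq:qb} and Proposition~\ref{prop:ld}, the cylinders $I_{\ba\bb}$ with
$\ba\in\cR_{2n}$ and $\bb\in\cR_n$ carry all but $O(Q^{-\gamma})$ of the mass of
$\mu$. Fix one of them, and put $g(y)=e^{-2\pi i\xi T_\ba(y)}$ and
$k=k(\ba,\bb)$. By \eqref{eq:transfer} and \eqref{eq:weights},
$$\Bigl|\int_{I_{\ba\bb}}e^{-2\pi i\xi x}\,d\mu(x)\Bigr|
=\Bigl|\int_{I_\bb}g\,w_\ba\,d\mu\Bigr|
\ll\mu(I_\ba)\Bigl|\int_{I_\bb}g\,d\mu\Bigr|+\theta^n\mu(I_\ba)\mu(I_\bb).$$
By \eqref{eq:dist}, \eqref{eq:xi} and \eqref{eq:sizes} we have
$\|g'\|_\infty\ll\xi|I_\ba|\ll Q^{2-3\eps}$. So Lemma~\ref{lem:smooth}(2) gives
$$\int_{I_\bb}g\,d\mu=\mu(I_\bb)\Bigl(\int g(y)f_\bb(y)\,dy
+O(Q^{-\gamma})\Bigr).$$
The same three estimates show that for $y\in I_\bb$
$$|\xi T_\ba'(y)-Kk|\le K+4\xi|I_\ba||I_\bb|\ll Q^{1-2\eps}.$$
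Hence $\xi T_\ba(y)-Kky$ varies by $O(Q^{-\eps})$ on $I_\bb$, and
$$\Bigl|\int g(y)f_\bb(y)\,dy\Bigr|=F_\bb(k)+O(Q^{-\eps}).$$
Combining the displays and summing over $\ba$ and $\bb$ proves the lemma.
\end{proof}

\subsection{Bounding the $\ell^2$ norm}

The density $f_\bb$ vanishes outside an interval of length $1/K$, because
$|I_\bb|\le Q^{-1+\eps}\le1/K$. Parseval's identity on that interval and
Lemma~\ref{lem:smooth}(1) give
\begin{equation}\label{eq:parseval}
\sum_{k\in\Z}F_\bb(k)^2=\frac1K\int f_\bb(y)^2\,dy\ll Q^{1-s+12\eps}.
\end{equation}

\subsection{Completion of the proof}\label{subsec:end}

The weights $\mu(I_\ba)$ sum to at most $1$, and so do the weights
$\mu(I_\bb)$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
S^4\le\sum_\ba\mu(I_\ba)\Bigl(\sum_\bb\mu(I_\bb)F_\bb(k(\ba,\bb))^2\Bigr)^2
=\sum_{\bb,\bb'}\mu(I_\bb)\mu(I_{\bb'})\,E(\bb,\bb'),
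\end{equation}
where
$$E(\bb,\bb')=\sum_\ba\mu(I_\ba)\,F_\bb(k(\ba,\bb))^2\,F_{\bb'}(k(\ba,\bb'))^2
\le1.$$

If $|x_\bb-x_{\bb'}|<8Q^{-\eps}$, then all of $I_{\bb'}$ lies within distance
$9Q^{-\eps}$ of $x_\bb$. By Corollary~\ref{cor:frostman}, such pairs contribute
$O(Q^{-\kappa\eps})$ to \eqref{eq:cs}.

Suppose instead that $|x_\bb-x_{\bb'}|\ge8Q^{-\eps}$, and let
$\ba,\tilde\ba\in\cR_{2n}$ be distinct. Apply Lemma~\ref{lem:two} with
$\ell=Q^{-2-2\eps}$. At one of the points $z=x_\bb$ and $z=x_{\bb'}$ we obtain
$$\xi\,|T_\ba'(z)-T_{\tilde\ba}'(z)|
\ge Q^{4-5\eps}\cdot Q^{-3-3\eps}\cdot Q^{-\eps}=K.$$
Therefore the map $\ba\mapsto(k(\ba,\bb),k(\ba,\bb'))$ from $\cR_{2n}$ to $\Z^2$
is injective. By \eqref{eq:sizes}, \eqref{eq:parseval} and \eqref{eq:eps},
$$E(\bb,\bb')\le Q^{-2s+2\eps}\sum_{k\in\Z}F_\bb(k)^2\sum_{k'\in\Z}F_{\bb'}(k')^2
\ll Q^{2-4s+26\eps}\le Q^{-\eps}.$$

Altogether $S^4\ll Q^{-\gamma}$. Since $\xi\ll Q^4$, Lemma~\ref{lem:linear} gives
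$$|\widehat\mu(\xi)|\ll Q^{-\gamma/4}\ll\xi^{-\gamma/16}.$$
This proves Theorem~\ref{thm:main}.\qed

\subsection{Hausdorff measure and the question mark function}

The only properties of $\mu$ used in Sections~\ref{sec:ld}--\ref{sec:proof} were
\eqref{eq:tail}, \eqref{eq:transfer}, \eqref{eq:weights} and \eqref{eq:limits},
with $h/\lambda>1/2$.

\begin{proof}[Proof of Corollary~\ref{cor:hausdorff}]
The Hausdorff measure of $B(\cA)$ is positive and finite, and its normalisation
$\nu$ is equivalent to the Gibbs measure of $-s\log|T'|$; see
\cite[Theorem 5.3]{Falconer}. The change of variables formula gives
\eqref{eq:transfer} for $\nu$ with $w_\ba=|T_\ba'|^s$. Then \eqref{eq:weights}
follows from \eqref{eq:dist} and the exponential decay of the lengths of
cylinders. The first limit in \eqref{eq:limits} passes from the Gibbs measure to
$\nu$. The second holds with $h=s\lambda$, because $\nu(I_\ba)$ is comparable to
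$|I_\ba|^s$. Finally \eqref{eq:tail} is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:salem}]
Under this measure the digits are independent and take the value $i$ with
probability $2^{-i}$. It is thus a Gibbs measure satisfying \eqref{eq:tail}, and
$h=2\log2$. By Jensen's inequality
$\lambda\le2\sum_i2^{-i}\log(i+1)\le2\log3$, so
$h/\lambda\ge\log2/\log3>1/2$.
\end{proof}

\section{Prospects}\label{sec:prospects}

\subsection{The threshold and the exponent}

The condition $s>1/2$ matters only in the last bound for $E(\bb,\bb')$, where
$Q^{2-2s}$ pairs of large coefficients compete with $Q^{2s}$ words. To go lower
by this route one needs a better count of large coefficients than Parseval's
identity provides, which is the role of flattening in \cite{BKS}. Our exponent
depends on the large deviation rate and on the H\"older parameter of the
potential. We have not optimised it, and we do not claim the explicit exponents
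of \cite{JS,Alkauskas,LS}.

\subsection{Other Markov maps}

Apart from Lemma~\ref{lem:two}, the proof needs only distortion bounds for the
inverse branches. The lemma fails for $x\mapsto mx\bmod1$, where all branches of
one generation have the same derivative. It would be interesting to know which
nonlinear Markov maps satisfy it, at least for most pairs of branches.

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Polynomial Fourier
decay and a cocycle version of Dolgopyat's method for self conformal measures},
preprint, 2023.

\bibitem{Alkauskas} G. Alkauskas, \emph{The Minkowski $?(x)$ function and Salem's
problem. II}, arXiv:2609.39181.

\bibitem{BKS} S. Baker, O. Khalil and T. Sahlsten, \emph{Fourier decay from
$L^2$-flattening}, arXiv:2407.16699.

\bibitem{BY} A. Banaji and H. Yu, \emph{Fourier transform of nonlinear images of
self-similar measures: quantitative aspects}, arXiv:2503.07508.

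\bibitem{BD} J. Bourgain and S. Dyatlov, \emph{Fourier dimension and spectral
gaps for hyperbolic surfaces}, Geom. Funct. Anal. 27 (2017), 744--771.

\bibitem{Cordoba} A. C\'ordoba, \emph{The Kakeya maximal function and the
spherical summation multipliers}, Amer. J. Math. 99 (1977), 1--22.

\bibitem{DEL} H. Davenport, P. Erd\H{o}s and W. J. LeVeque, \emph{On Weyl's
criterion for uniform distribution}, Michigan Math. J. 10 (1963), 311--314.

\bibitem{Falconer} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley,
1997.

\bibitem{JS} T. Jordan and T. Sahlsten, \emph{Fourier transforms of Gibbs
measures for the Gauss map}, Math. Ann. 364 (2016), 983--1023; arXiv:1312.3619.

\bibitem{Kaufman80} R. Kaufman, \emph{Continued fractions and Fourier
transforms}, Mathematika 27 (1980), 262--267.

\bibitem{Kaufman84} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math.
26 (1984), 217--222.

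\bibitem{Khinchin} A. Ya. Khinchin, \emph{Continued Fractions}, Dover, 1997.

\bibitem{LPS} G. Leclerc, S. Paukkonen and T. Sahlsten, \emph{Fourier decay in
parabolic $C^{1+\alpha}$ systems with overlaps}, arXiv:2505.15468.

\bibitem{LS} F. Lequen and T. Sahlsten, \emph{Quantitative Fourier decay for
Patterson--Sullivan measures of dimension larger than $1/2$}, arXiv:2607.18010.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov
Systems: Geometry and Dynamics of Limit Sets}, Cambridge University Press, 2003.

\bibitem{MS} C. A. Mosquera and P. Shmerkin, \emph{Self-similar measures:
asymptotic bounds for the dimension and Fourier decay of smooth images}, Ann.
Acad. Sci. Fenn. Math. 43 (2018), 823--834.

\bibitem{Persson} T. Persson, \emph{On a problem by R. Salem concerning
Minkowski's question mark function}, arXiv:1501.00876.

\bibitem{QR} M. Queff\'elec and O. Ramar\'e, \emph{Analyse de Fourier des
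fractions continues \`a quotients restreints}, Enseign. Math. (2) 49 (2003),
335--356.

\bibitem{SS18} T. Sahlsten and C. Stevens, \emph{Fourier decay in nonlinear
dynamics}, arXiv:1810.01378.

\bibitem{SS20} T. Sahlsten and C. Stevens, \emph{Fourier transform and expanding
maps on Cantor sets}, arXiv:2009.01703.

\bibitem{Salem} R. Salem, \emph{On some singular monotonic functions which are
strictly increasing}, Trans. Amer. Math. Soc. 53 (1943), 427--439.

\bibitem{Sarig} O. Sarig, \emph{Existence of Gibbs measures for countable Markov
shifts}, Proc. Amer. Math. Soc. 131 (2003), 1751--1758.

\end{thebibliography}

\end{document}
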